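\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\hh}{\widehat{h}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title[Hyper- and superelliptic equations]{A short proof of the explicit bounds for hyper- and superelliptic equations over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
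Consider the equation $f(x)=by^m$ in $S$-integers $x,y$ of a number field, where $f$ is square-free. B\'erczes, Evertse and Gy\H{o}ry gave explicit bounds for the heights of $x,y$ when $m\geq 3$ and when $m=2$, and an explicit bound for $m$. We obtain all three, with the same constants, from one proposition about two almost $m$-th powers with small difference. Linear forms in logarithms are applied once, and no earlier bound for the solutions of a Diophantine equation is used.
\end{abstract}

\maketitle

\section{Introduction}

Consider the equation
\begin{equation}\label{classical}
y^m=f(x),
\end{equation}
where $f\in\Z[X]$ is square-free of degree $n$. By work of Siegel \cite{Si26,Si29}, its integer solutions are finite in number when $m,n\geq2$ and $(m,n)\neq(2,2)$. Baker \cite{Ba} bounded them by means of his estimates for linear forms in logarithms. With estimates of the same kind, Schinzel and Tijdeman \cite{ScT} bounded $m$ in terms of $f$ when $|y|>1$.

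Versions over the $S$-integers of a number field are due to Trelina \cite{Tr}, Brindza \cite{Br} and Bugeaud \cite{Bu97} for fixed $m$, and to Shorey and Tijdeman \cite{ShT} for variable $m$. B\'erczes, Evertse and Gy\H{o}ry \cite{BEG} made the dependence on every parameter explicit. Their proof has two separate parts. For fixed $m$, they write $x-\alpha_i=\gamma_i\xi_i^m$ for the zeros $\alpha_i$ of $f$, bound the heights of the $\gamma_i$, and appeal to the theorems of Gy\H{o}ry and Yu \cite{GY} on Thue equations and decomposable form equations. To bound $m$, they construct a second factorization, of a power of $x-\alpha_i$ whose exponent is a product of class numbers, and apply Baker's method to it. The extension to multiple zeros in \cite{BBGMOS} rests on the same tools.

Here we prove the three theorems of \cite{BEG}, restated below as Theorems \ref{T1}--\ref{T3}, by a single argument. Call a number an almost $m$-th power if, away from $S$, its ideal is an $m$-th power up to a factor of bounded norm. Proposition \ref{key} considers two $S$-integral almost $m$-th powers whose difference has bounded height. It says that if $m$ is not much larger than their height, then $m$ is bounded. Applied to $x-\alpha_1$ and $x-\alpha_2$, it gives Theorem \ref{T3}. On the other hand, a divisor of a fixed number is an almost $m$-th power for \emph{every} $m$, so for such divisors the proposition bounds the height. The $m$-th roots of the $x-\alpha_i$ supply such divisors directly, and Theorems \ref{T1} and \ref{T2} follow.

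The proof of the proposition is short because two auxiliary ideals are treated as if they were two more primes of $S$. One application of Minkowski's second theorem then replaces both factorizations above. Thue equations, systems of Pell equations, the coefficients $\gamma_i$ and the passage to class number powers all disappear. Apart from textbook material, we use only the estimates of Matveev and Yu for logarithmic forms, a lower bound for heights, and an upper bound for the product of class number and regulator.

Several ingredients have a history. The linear relations in Section \ref{fixed} are Siegel's, and the use of an $m$-th power as a single term of a logarithmic form is as in \cite{ScT}. An auxiliary exponent was introduced into unit equations by Bombieri \cite{Bo}; see also Bugeaud \cite{Bu98}. Over $\Q$, Gy\H{o}ry and Pint\'er \cite{GP} treated unit equations together with binomial Thue--Mahler equations of unknown degree. Lemma \ref{generators} adapts the construction of small fundamental $S$-units in \cite{BuG}. Its closest relative is a lemma of Pasten \cite{Pa}, who follows ideas of Okazaki and applies the geometry of numbers once to the $S$-unit group enlarged by one element. We enlarge by ideals instead.

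\section{Results}

Fix a number field $K$ of degree $d$. For any number field $L$ we write $d_L$, $D_L$, $O_L$, $M_L$ for its degree, discriminant, ring of integers and set of places, and $N_L\fa$ for the absolute norm of an ideal. The absolute value $|\alpha|_v$ is $|\sigma\alpha|$ at a real place $\sigma$, $|\sigma\alpha|^2$ at a complex place $\{\sigma,\overline\sigma\}$, and $(N_L\fp)^{-\ord_\fp\alpha}$ at a prime ideal $\fp$. The height of $\alpha\in L$ is
\[
h(\alpha)=\frac1{d_L}\sum_{v\in M_L}\log\max(1,|\alpha|_v).
\]

Let $S\subset M_K$ be a set of $s$ places which includes the infinite ones, and let $O_S$ be the ring of $S$-integers. The maximum and the product of the norms of the prime ideals in $S$ are denoted by $P_S$ and $Q_S$; both are $1$ if there are no such ideals. We study the equation
\begin{equation}\label{eq}
f(x)=by^m\qquad\text{in }x,y\in O_S,
\end{equation}
where $m\geq2$, $b\in O_S\setminus\{0\}$, and $f=a_0X^n+\cdots+a_n\in O_S[X]$ is square-free of degree $n\geq2$. The size of the equation is measured by
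\[
\hh=\frac1d\sum_{v\in M_K}\log\max(1,|b|_v,|a_0|_v,\ldots,|a_n|_v).
\]
The following are Theorems 2.1--2.3 of \cite{BEG}.

\begin{theorem}\label{T1}
For $m\geq3$, every solution of \eqref{eq} satisfies
\[
h(x),h(y)\leq(6ns)^{14m^3n^3s}|D_K|^{2m^2n^2}Q_S^{3m^2n^2}e^{8m^2n^3d\hh}.
\]
\end{theorem}

\begin{theorem}\label{T2}
For $m=2$ and $n\geq3$, every solution of \eqref{eq} satisfies
\[
h(x),h(y)\leq(4ns)^{212n^4s}|D_K|^{8n^3}Q_S^{20n^3}e^{50n^4d\hh}.
\]
\end{theorem}

\begin{theorem}\label{T3}
If \eqref{eq} has a solution in which $y$ is non-zero and not a root of unity, then
\[
m\leq(10n^2s)^{40ns}|D_K|^{6n}P_S^{n^2}e^{11nd\hh}.
\]
\end{theorem}

\section{Notation and auxiliary results}

For a finite extension $L$ of $K$, let $S_L$ be the set of places of $L$ above $S$. An algebraic number is \emph{$S$-integral} if it is integral over $O_S$. Divisibility of such numbers refers to the ring that they form. We put $\log^*x=\max(1,\log x)$ and $h^*(\alpha)=\max(1,h(\alpha))$. The inequalities $d\leq2s$ and $P_S\leq Q_S$ are used without comment.

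\subsection{Heights}

We use the standard rules (see \cite[Chapter 1]{BoG})
\[
h(\alpha\beta)\leq h(\alpha)+h(\beta),\qquad h(\alpha\pm\beta)\leq h(\alpha)+h(\beta)+\log2,\qquad h(\alpha^k)=|k|h(\alpha),
\]
as well as $\big|\sum_{v\in W}\log|\alpha|_v\big|\leq d_Lh(\alpha)$ for $\alpha\in L^*$ and $W\subseteq M_L$.

Suppose that $\alpha\neq0$ has degree $\delta$ and is not a root of unity. Then $h(\alpha)\geq\log2$ if $\delta=1$, and $\delta h(\alpha)\geq2(\log3\delta)^{-3}$ if $\delta\geq2$, by Voutier \cite[Corollary 2]{Vo}. Since $(\log x)^3\leq2x$, in both cases
\begin{equation}\label{lower}
h(\alpha)\geq\frac1{3\delta^2}.
\end{equation}

\subsection{Discriminant estimates}

Both parts of the next lemma are known; the first is due to Silverman \cite{Sil}.

\begin{lemma}\label{disc}
Let $L/K$ be an extension of degree $r$.

{\rm(i)} If $L=K(\alpha)$, then $|D_L|\leq|D_K|^rr^{rd}e^{2r(r-1)dh(\alpha)}$.

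{\rm(ii)} Let $\beta\in O_S\setminus\{0\}$. Suppose that every prime of $K$ which ramifies in $L$ lies in $S$ or divides $\beta$, and that all ramification indices divide the positive integer $c$. Then $|D_L|\leq\big(|D_K|Q_Sc^de^{dh(\beta)}\big)^r$.
\end{lemma}

\begin{proof}
Recall that $|D_L|=|D_K|^rN_K\fd$, where $\fd$ is the relative discriminant.

(i) Put $\fa=O_L+\alpha O_L$. The numbers $1,\alpha,\ldots,\alpha^{r-1}$ lie in $\fa^{r-1}$, so their discriminant $\omega\in K^*$ lies in $\fd\,(N_{L/K}\fa)^{2r-2}$. Taking norms, and applying Hadamard's inequality to the Vandermonde determinant, we get
\[
N_K\fd\leq|N_{K/\Q}\,\omega|\prod_{v\nmid\infty}\max(1,|\alpha|_v)^{2r-2}\leq r^{rd}\prod_{v\in M_L}\max(1,|\alpha|_v)^{2r-2}.
\]

(ii) A prime $\fP$ of $L$ with ramification index $e_\fP$ over $K$ occurs in the different with exponent at most $e_\fP-1+\ord_\fP e_\fP$ \cite[Theorem III.2.6]{Ne}. So the different divides $c\,\fq O_L$, where $\fq$ is the product of the ramified primes of $K$. Take norms and use $N_K\fq\leq Q_Se^{dh(\beta)}$.
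\end{proof}

\subsection{Small generators}

Denote the class number and regulator of $L$ by $h_L$ and $R_L$.

\begin{lemma}\label{generators}
Let $L$ be a number field with infinite places $v_0,\ldots,v_l$. Let $\fq_1,\ldots,\fq_k$ be any non-zero ideals of $O_L$, where $k\geq1$, and put $r=k+l$. The group of all $u\in L^*$ for which $uO_L$ is a product of integral powers of the $\fq_i$ is generated by the roots of unity in $L$ and elements $\eta_1,\ldots,\eta_r$ with
\[
\prod_{j=1}^rh^*(\eta_j)\leq(3d_L)^r(r!)^2\,V,\qquad V=h_LR_L\prod_{i=1}^k\log^*N_L\fq_i.
\]
\end{lemma}

\begin{proof}
On the group of pairs $(u,\mathbf c)\in L^*\times\Z^k$ with $uO_L=\prod\fq_i^{c_i}$, define
\[
\ell(u,\mathbf c)=\big(c_1\log^*N_L\fq_1,\ldots,c_k\log^*N_L\fq_k,\ \log|u|_{v_1},\ldots,\log|u|_{v_l}\big)\in\R^r.
\]
The kernel of $\ell$ consists of the pairs $(u,\mathbf0)$ with $u$ a root of unity. The vectors $\mathbf c$ that occur form a subgroup of $\Z^k$ of index at most $h_L$, and the pairs with $\mathbf c=\mathbf0$ give the unit lattice, of determinant $R_L$. So the image of $\ell$ is a lattice of determinant at most $V$.

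Let $\|\cdot\|$ be the sum norm, whose unit ball has volume $2^r/r!$. By Minkowski's second theorem, the successive minima of our lattice have product at most $r!\,V$, and by Mahler's lemma there is a basis whose $j$-th vector has norm at most $j$ times the $j$-th minimum \cite[Chapter VIII, Theorem V; Chapter V, Lemma 8]{Ca}. This basis $\ell(\eta_j,\mathbf c_j)$ satisfies $\prod_j\|\ell(\eta_j,\mathbf c_j)\|\leq(r!)^2V$, and the $\eta_j$ generate our group modulo roots of unity.

It remains to compare heights with norms. We have $d_Lh(u)\leq\|\ell(u,\mathbf c)\|$: neither side changes when the pair is inverted, so we may assume $|u|_{v_0}\leq1$, and then the inequality follows from the definition of $h$. A non-zero vector $\ell(u,\mathbf c)$ has norm at least $1$ if $\mathbf c\neq\mathbf0$, and at least $1/(3d_L)$ if $\mathbf c=\mathbf0$, by \eqref{lower}. Hence $h^*(\eta_j)\leq3d_L\|\ell(\eta_j,\mathbf c_j)\|$.
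\end{proof}

Let $L\supseteq K$, let $z\in L^*$, and let $\Delta\in L^*$ be $S$-integral. We call $z$ an \emph{$m$-th power up to $\Delta$ in $L$} if, for each prime $\fP\notin S_L$ of $L$, the number $\ord_\fP z$ is congruent modulo $m$ to an integer in $[0,\ord_\fP\Delta]$.

\begin{lemma}\label{split}
Let $z$ be an $m$-th power up to $\Delta$ in $L$. Suppose that $[L:K]\leq\nu$, $|D_L|\leq D$ and $h^*(\Delta)\leq H$, where $\nu\geq2$ is an integer, and put $t=\nu s$. Then
\[
z=\varepsilon\,\xi^m\eta_1^{b_1}\cdots\eta_r^{b_r},\qquad 2\leq r\leq t+1,\quad0\leq b_j<m,
\]
with a root of unity $\varepsilon\in L$ and $\xi,\eta_1,\ldots,\eta_r\in L^*$ such that
\[
\prod_{j=1}^rh^*(\eta_j)\leq\Theta:=(25t)^{4t}D^{11/20}P_S^{\nu/20}H.
\]
\end{lemma}

\begin{proof}
Note that $\#S_L\leq t$ and $d_L\leq2t$. Up to primes in $S_L$, the ideal $zO_L$ has the form $\fb\fa^m$, where $\fb$ is integral and $\log^*N_L\fb\leq2tH$. By Minkowski's bound, $\fa=\xi_0\fc$ with $\xi_0\in L^*$ and an integral ideal $\fc$ of norm at most $|D_L|^{1/2}$. Apply Lemma \ref{generators} to $\fb$, $\fc$ and the prime ideals in $S_L$, so that $r=\#S_L+1$. The resulting group contains $z/\xi_0^m$. Expressing this number in the generators and reducing the exponents modulo $m$, we obtain the stated form of $z$.

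To estimate $V$, put $Y=d_L+\frac12\log|D_L|$, so that $\log^*N_L\fc\leq Y$. By Lenstra \cite[Theorem 6.5]{Le}, we have $h_LR_L\leq|D_L|^{1/2}Y^{d_L-1}/(d_L-1)!$. Since $Y^{d_L}/d_L!\leq10^{d_L}e^{Y/10}$, this gives
\[
h_LR_L\log^*N_L\fc\leq d_L(10e^{1/10})^{d_L}D^{11/20}\leq16^{2t}D^{11/20}.
\]
The primes in $S_L$ have norm at most $P_S^\nu$. As $\log^*x\leq8t\,x^{1/(20t)}$ for $x\geq1$, they contribute a factor at most $(8t)^tP_S^{\nu/20}$ to $V$. Finally, $r!\leq(2t)^t$ and $12t^2\leq7^t$, so the numerical factors multiply to at most
\[
(6t)^{t+1}(2t)^{2t}\cdot2t\cdot16^{2t}(8t)^t=12t^2(49152\,t^4)^t\leq(25t)^{4t}.\qedhere
\]
\end{proof}

\subsection{Baker's method}

For a place $v$ of a number field $E$, put $q(v)=N_E\fP$ if $v$ is a prime ideal $\fP$, and $q(v)=1$ if $v$ is infinite.

\begin{lemma}\label{baker}
Let $E$ have degree $\delta$, and let $\gamma_1,\ldots,\gamma_k\in E^*$ with $k\geq4$. Let $b_1,\ldots,b_k$ be integers of absolute value at most $B$, where $B\geq3$, such that $\Lambda=\gamma_1^{b_1}\cdots\gamma_k^{b_k}-1\neq0$. Then for all $v\in M_E$,
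\[
-\log|\Lambda|_v\leq(20\delta)^{3k+4}q(v)\,\Omega\log B,\qquad\Omega=\prod_{j=1}^kh^*(\gamma_j).
\]
\end{lemma}

\begin{proof}
For any complex embedding of $E$, Matveev's theorem \cite{Ma}, in the form of \cite[Theorem 9.4]{BMS}, states that
\[
-\log|\Lambda|\leq3\cdot30^{k+4}(k+1)^{11/2}\delta^2(1+\log\delta)(1+\log kB)A_1\cdots A_k
\]
whenever $A_j\geq\max(\delta h(\gamma_j),|\log\gamma_j|,0.16)$. We may take $A_j=5\delta h^*(\gamma_j)$. For a prime ideal $v=\fP$, whose ramification index is at most $\delta$, Yu's theorem \cite[p.~190]{Yu} gives
\[
\ord_\fP\Lambda\leq(16e\delta)^{2k+2}k^{5/2}\log(2k\delta)\log(2\delta)\,\delta^k\frac{q(v)}{(\log q(v))^2}\,\Omega\log B.
\]
So the lemma holds with $20^{3k+4}$ replaced by $6\cdot30^{k+4}5^k(k+1)^{13/2}$ for infinite $v$, and by $2\cdot44^{2k+2}k^{7/2}$ for finite $v$. Both numbers are below $20^{3k+4}$ when $k\geq4$.
\end{proof}

\subsection{Almost powers with small difference}

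All three theorems will be deduced from the next result.

\begin{proposition}\label{key}
Let $\nu,N$ be integers with $2\leq\nu\leq N\leq\nu^2$, and let $L_1,L_2$ be extensions of $K$ with
\[
[L_i:K]\leq\nu,\qquad[L_1L_2:K]\leq N,\qquad|D_{L_i}|\leq D.
\]
Let $m\geq3$, and let $z_1\neq z_2$ be $S$-integral numbers such that $z_i$ is an $m$-th power up to $\Delta$ in $L_i$ for $i=1,2$. Suppose that
\[
h^*(\Delta)\leq H,\qquad h(z_1-z_2)\leq H,\qquad m\leq H\max\big(H,h(z_1),h(z_2)\big).
\]
Then
\[
m\leq(40Ns)^{27\nu s}P_S^{N+\nu/4}D^{7/4}H^5.
\]
\end{proposition}

\begin{proof}
Put $t=\nu s$ and $E=L_1L_2$, so that $d_E\leq2Ns$. By symmetry, assume that $Z:=h(z_2)\geq h(z_1)$. If $Z\leq2sd_EH$, then $m\leq4Ns^2H^2$ and we are done. So let $Z>2sd_EH$; in particular $m\leq HZ$. Since $z_2$ is $S$-integral and $\#S_E\leq sd_E$, some $v\in S_E$ has $\log|z_2|_v\geq Z/s$. For this place,
\begin{equation}\label{close}
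-\log\Big|\frac{z_1}{z_2}-1\Big|_v=\log|z_2|_v-\log|z_1-z_2|_v\geq\frac Zs-d_EH\geq\frac Z{2s}.
\end{equation}

Applying Lemma \ref{split} to $z_1$ in $L_1$ and to $z_2$ in $L_2$, and dividing, we get
\[
\frac{z_1}{z_2}=\varepsilon\,\xi^m\eta_1^{b_1}\cdots\eta_r^{b_r},\qquad4\leq r\leq2t+2,\quad|b_j|<m,
\]
where $\varepsilon$ is a root of unity, $h^*(\eta_j)\leq\Theta$ for each $j$, and $\prod h^*(\eta_j)\leq\Theta^2$. Solving for $\xi^m$ and using $m\leq HZ$, we find that
\[
h^*(\xi)\leq\frac{2Z}m+(2t+2)\Theta\leq4t\Theta H\,\frac Zm.
\]
Now apply Lemma \ref{baker} with $k=r+2$ and $B=m$. Here $3k+4\leq6t+16\leq14t$ and $q(v)\leq P_S^N$. Together with \eqref{close}, this yields
\[
\frac Z{2s}\leq(40Ns)^{14t}P_S^N\cdot4t\Theta^3H\,\frac Zm\,\log m.
\]
The factor $Z$ cancels. With $a=15\nu$ we have $\log m\leq a\,m^{1/(a+1)}$, and so
\[
m^{a/(a+1)}\leq120t^2(40Ns)^{14t}P_S^N\Theta^3H\leq(40Ns)^{26t}P_S^{N+3\nu/20}D^{33/20}H^4,
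\]
because $120t^2(25t)^{12t}\leq(40t)^{12t}$. Raise this to the power $1+1/a$. The proposition follows, since $1+1/a\leq31/30$ and $N/a\leq\nu/15$.
\end{proof}

\begin{corollary}\label{units}
Let $[M:K]\leq N$ with an integer $N\geq2$, let $\theta\in M^*$, and let $H\geq2h^*(\theta)$. If $\lambda$, $\mu$ and $\lambda+\mu$ are $S$-integral divisors of $\theta$ and $\lambda/\mu\in M$, then
\[
h(\lambda/\mu)\leq C:=(40Ns)^{27Ns}P_S^{5N/4}|D_M|^{7/4}H^5.
\]
\end{corollary}

\begin{proof}
The numbers $z_1=\theta\lambda/\mu$ and $z_2=\theta(\lambda+\mu)/\mu$ lie in $M$, are $S$-integral, and differ by $\theta$. They divide $\theta^2$, so they are $m$-th powers up to $\theta^2$ in $M$ for every $m$. Put $Z=\max(H,h(z_1),h(z_2))\geq2$ and choose $m=\lfloor HZ\rfloor$. Proposition \ref{key}, with $L_1=L_2=M$ and $\nu=N$, gives $m\leq C$. On the other hand, $h(\lambda/\mu)\leq h(z_1)+h(\theta)\leq\frac32Z\leq m$.
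\end{proof}

\section{Proof of the theorems with fixed exponent}\label{fixed}

Write $f=a_0(X-\alpha_1)\cdots(X-\alpha_n)$, and put $h_0=\hh+\log n$. Gauss' lemma at the finite places and Landau's inequality for the Mahler measure at the infinite ones give
\begin{equation}\label{roots}
\sum_{i=1}^nh(\alpha_i)\leq\hh+\tfrac12\log(n+1)\leq h_0\leq ne^{\hh}.
\end{equation}
This settles the solutions with $y=0$. From now on $(x,y)$ is a solution of \eqref{eq} with $y\neq0$. Define
\[
\Delta=a_0b\Res(f,f')\in O_S\setminus\{0\},\qquad z_i=a_0\Delta(x-\alpha_i)\quad(i=1,\ldots,n).
\]
The $z_i$ are distinct, non-zero and $S$-integral. The next lemma is a form of the classical coprimality argument, and it will serve for Theorem \ref{T3} as well.

\begin{lemma}\label{factors}
Each $z_i$ is an $m$-th power up to $\Delta^2$ in $K(\alpha_i)$. Moreover, $h(\Delta)\leq3nh_0$ and $h(z_i-z_j)\leq5nh_0$.
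\end{lemma}

\begin{proof}
Write $f=(X-\alpha_i)g$. By Gauss' lemma, $g$ has $S$-integral coefficients. With $p=a_0(x-\alpha_i)$ and $q=g(x)$ we have
\[
a_0f(x)=pq=a_0by^m,\qquad a_0f'(x)=a_0q+pg'(x).
\]
The resultant lies in the ideal $(f,f')$ of $O_S[X]$, so $\Delta$ is a linear combination of $p$ and $q$ with $S$-integral coefficients. Let $\fP$ be a prime of $K(\alpha_i)$ not above $S$, and put $c=\ord_\fP\Delta$. Then either $0\leq\ord_\fP p\leq c$, or else $0\leq\ord_\fP q\leq c$ and
\[
\ord_\fP p\equiv\ord_\fP(a_0b)-\ord_\fP q\pmod m.
\]
In both cases $\ord_\fP p$ is congruent to an integer in $[-c,c]$. Hence $\ord_\fP z_i$ is congruent to an integer in $[0,2c]$.

Sylvester's determinant shows that $\Delta$ is a form of degree $2n+1$ in $b,a_0,\ldots,a_n$ with integer coefficients, whose absolute values add up to at most $(n+1)^{n-1}\binom{n+1}2^n\leq n^{3n}$. So $h(\Delta)\leq3nh_0$. By \eqref{roots}, $h(z_i-z_j)\leq\hh+3nh_0+h_0+\log2\leq5nh_0$.
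\end{proof}

Put
\[
(k,N)=\big(2,\,m^2n(n-1)\big)\ \text{ if }m\geq3,\qquad(k,N)=(3,\,4n^3)\ \text{ if }m=2,\ n\geq3.
\]
Choose a primitive $m$-th root of unity $\zeta$ and numbers $w_i$ with $w_i^m=z_i$. The $w_i$ are $S$-integral. Let
\[
L=K(\alpha_1,\ldots,\alpha_k),\qquad M=L(\zeta,w_1/w_2,\ldots,w_1/w_k).
\]
Then $M/L$ is Galois of degree at most $m^2$, and $[M:K]\leq N$.

\begin{lemma}\label{field}
We have $|D_M|\leq\big(|D_K|Q_Sm^{3d}e^{4ndh_0}\big)^N$.
\end{lemma}

\begin{proof}
Let $\fp\notin S$ be a prime of $K$ not dividing $m\Delta$. Modulo $\fp$, the polynomial $f$ is separable of degree $n$, so $\fp$ is unramified in $L$. At the primes of $L$ above $\fp$, the orders of the $z_1/z_i$ are multiples of $m$ by Lemma \ref{factors}, so these primes are unramified in $M$. All ramification indices of $L/K$ divide the degree of the splitting field of $f$, which divides $n!$. Those of $M/L$ divide $[M:L]$. Now apply Lemma \ref{disc}\,(ii) with $\beta=m\Delta$ and $c=n!\,[M:L]\leq m^2e^{nh_0}$.
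\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $C$ be the bound of Corollary \ref{units} for the field $M$, with $H=30nh_0$. We claim that
\[
u=\frac{w_1-w_2}{w_1-\zeta w_2}\qquad\text{satisfies}\qquad h(u)\leq2C.
\]
Both choices of $\theta$ below have $h^*(\theta)\leq15nh_0$ by Lemma \ref{factors}.

If $m\geq3$, take
\[
\lambda=\zeta(w_1-w_2),\qquad\mu=-(1+\zeta)(w_1-\zeta w_2),\qquad\lambda+\mu=\zeta^2w_2-w_1.
\]
These numbers divide $\theta=(1+\zeta)(z_1-z_2)\neq0$. So $h(u)\leq h(\lambda/\mu)+\log2\leq2C$.

If $m=2$, take
\[
\lambda_\pm=w_1\pm w_2,\qquad\mu=w_3-w_1,\qquad\lambda_\pm+\mu=w_3\pm w_2.
\]
These numbers divide $\theta=(z_1-z_2)(z_1-z_3)(z_2-z_3)\neq0$. So $\lambda_-/\mu$ and $\lambda_+/\mu$ have height at most $C$, and their quotient is $u$. This proves the claim.

We recover $x$ from $u$ by the formulas
\[
\frac{w_1}{w_2}=\zeta+\frac{\zeta-1}{u-1},\qquad x=\alpha_2+\frac{\alpha_2-\alpha_1}{(w_1/w_2)^m-1}.
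\]
With \eqref{roots}, they give $h(w_1/w_2)\leq3C$ and $h(x)\leq4mC$. By \eqref{eq}, $mh(y)\leq nh(x)+2\hh+\log(n+1)$. Hence $h(x),h(y)\leq5mnC$.

It remains to insert Lemma \ref{field} and $H\leq30n^2e^{\hh}$. We obtain
\[
5mnC\leq5mn(30n^2)^5m^{21Ns/2}(40Ns)^{27Ns}n^{14nNs}|D_K|^{7N/4}Q_S^{3N}e^{(7nNd+5)\hh}.
\]
Since $N\geq\max(m^2,n^2,18)$, we have $5mn(30n^2)^5m^{21Ns/2}\leq(40Ns)^{6Ns}$. Therefore
\begin{equation}\label{both}
h(x),h(y)\leq(40Ns)^{33Ns}n^{14nNs}\cdot|D_K|^{7N/4}Q_S^{3N}e^{8nNd\hh}.
\end{equation}
The exponents of $|D_K|$, $Q_S$ and $e^{\hh}$ are within those of the two theorems, so only the first two factors need attention.

For $m\geq3$ we have $40Ns\leq(6ns)^m$ and $N\leq\min(m^2n^2,m^2n^3/4)$. The two factors then contribute at most $6ns$ to the power $(\frac{33}4+\frac{14}3)m^3n^3s<14m^3n^3s$. This proves Theorem \ref{T1}.

For $m=2$ and $n\geq3$ we have $40Ns\leq(4ns)^{7/2}$. The two factors then contribute at most $4ns$ to the power $462n^3s+56n^4s\leq210n^4s$. This proves Theorem \ref{T2}.
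\end{proof}

\section{Proof of Theorem \ref{T3}}

We may assume that $m\geq3$. Keep $h_0$, $\Delta$ and the $z_i$ as in Section \ref{fixed}, and number the zeros of $f$ so that $h(z_1)$ is maximal. We apply Proposition \ref{key} to $z_1,z_2$, with $\Delta^2$ in place of $\Delta$ and
\[
L_i=K(\alpha_i),\quad\nu=n,\quad N=n(n-1),\quad D=|D_K|^ne^{3ndh_0},\quad H=12n^2s^2e^{\hh}.
\]

The conjugates of $\alpha_i$ over $K$ are zeros of $f$, so $[L_i:K]\,h(\alpha_i)\leq h_0$ by \eqref{roots}. Lemma \ref{disc}\,(i) then gives $|D_{L_i}|\leq D$. As $H\geq6nh_0$, Lemma \ref{factors} supplies all the other hypotheses except the inequality for $m$. For this, note that $z_1\cdots z_n=a_0^{n-1}\Delta^nby^m$, whence
\[
mh(y)\leq n\big(h(z_1)+\hh+h(\Delta)\big)\leq2n\max(H,h(z_1)).
\]
By \eqref{lower} we have $h(y)\geq1/(12s^2)$. Since $24ns^2\leq H$, it follows that $m\leq H\max(H,h(z_1))$, as required.

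Put $t=ns$ and $U=10n^2s$. Then $H\leq7^te^{\hh}$, and the proposition gives
\[
m\leq(40Ns)^{27t}\big(7^5n^{21/2}\big)^t\,|D_K|^{7n/4}P_S^{n^2}e^{(21nd/4+5)\hh}.
\]
We have $7^5n^{21/2}\leq U^6$. Also $40Ns\leq U^{5/4}$, because $(4(n-1)/n)^4\leq10n^2$. So the first two factors contribute at most $U^{(135/4+6)t}\leq U^{40t}$, and
\[
m\leq(10n^2s)^{40ns}|D_K|^{7n/4}P_S^{n^2}e^{8nd\hh}.
\]
This implies Theorem \ref{T3}.\qed

\end{document}
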